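\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\II{{\mathcal I}}
\def\cZ{{\mathcal Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\bT{{\mathbf T}}
\def\bE{{\mathbf E}}
\def\e{{\varepsilon}}
\def\grad{\operatorname{grad}}

\begin{document}

\title[Thom classes of unstable manifolds]
{Thom classes of unstable manifolds in the equivariant K-theory of Hamiltonian $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a compact Hamiltonian $G$-manifold, $G$ a torus, and $\phi$ the moment map of a circle in $G$. For finite fixed point sets, Guillemin and Kogan used local indices to construct a basis of $K_G(M)$. It serves as a substitute for Thom classes of the closures of the unstable manifolds of $\phi$, whose existence they left open. We prove, with no assumption on fixed points or stabilizers, that such Thom classes exist for a $C^0$-dense set of invariant compatible metrics and that they decompose $K_G(M)$. An example shows that they can fail to exist on a $C^1$-open set of metrics. We also answer a question of the same authors: the total index map is always an isomorphism.
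\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $(M,\omega)$ be a compact connected symplectic manifold with a Hamiltonian action of a torus $G$, and let $\phi$ be the moment map of a circle $T\subset G$. Then $\phi$ is a Morse--Bott function with critical set $M^T$. The normal bundle of a component $F$ of $M^T$ is a sum $N_F^+\oplus N_F^-$ of complex bundles with positive and negative $T$-weights, and
$$
\Lambda_F=\sum_i(-1)^i\Lambda^i (N_F^-)^*\in K_G(F)
$$
is the Euler class of $N_F^-$. By a \emph{compatible metric} we mean a smooth $G$-invariant metric $\omega(\cdot,J\cdot)$, where $J$ is an almost complex structure. Such a metric decomposes $M$ into the unstable manifolds $U_F$, consisting of the points which the flow of $\grad\phi$ takes to $F$ in backward time. Let $W_F$ be the smallest closed union of unstable manifolds containing $U_F$. Since invariant metrics can seldom be made Morse--Smale, $W_F$ may be much larger than the closure $\overline U_F$, even in dimension. We say that a class in $K_G^*(M)$ is \emph{supported} on a closed invariant set if it vanishes on the complement. (On noncompact spaces $K_G^*$ is representable K-theory, and $K^*_{G,c}$ is K-theory with compact supports.)

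Suppose for a moment that $M^T$ is finite. The class one would most like to attach to a fixed point $p$ is a \emph{Thom class} of $\overline U_p$, that is, a class supported on $\overline U_p$ which restricts to $\Lambda_p$ at $p$. For algebraic actions the structure sheaf of $\overline U_p$ is one \cite{BFM}. Guillemin and Kogan \cite[Section~1]{GK} noted that the existence of such classes in general was unknown, and found a replacement. They defined local indices $I_F:K_G(M)\to K_G(F)$, and their main theorem gives a unique basis $\tau_p$ of $K_G(M)$ over $R(G)$ such that $I_q(\tau_p)=\delta_p^q$ and $\tau_p$ vanishes at the fixed points outside $W_p$.

Pabiniak and Sabatini \cite{PS} related a variant of this basis to Thom classes for toric manifolds, where the closures $\overline U_p$ are smooth. In rational homology, McDuff and Tolman \cite{MT} showed that the unstable manifolds of a semifree circle action are pseudocycles for a generic invariant metric. For other circle actions they, and Mundet i Riera \cite{Mu}, use multivalued perturbations, which are no longer gradient flows. Our main result gives Thom classes in integral equivariant K-theory, for an actual gradient flow, on every Hamiltonian $G$-space.

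\begin{theorem}\label{thm:main}
Every compatible metric on $M$ is a $C^0$-limit of compatible metrics with the following property. For each component $F$ of $M^T$ there is an $R(G)$-linear map $\theta_F:K_G^*(F)\to K_G^*(M)$ such that, for all $b$,
\begin{enumerate}
\item[(i)] $\theta_F(b)|_F=b\Lambda_F$ and $I_F(\theta_F(b))=b$,
\item[(ii)] $\theta_F(b)$ is supported on $\overline U_F$.
\end{enumerate}
The sum of the $\theta_F$ is an isomorphism of $R(G)$-modules $K_G^*(M^T)\to K_G^*(M)$. In particular, if $M^T$ is finite, $K_G(M)$ has a basis consisting of Thom classes of the closures $\overline U_p$.
\end{theorem}

One would like to have this for every compatible metric, or at least for a generic one. Both statements are false, and $C^0$ cannot be replaced by $C^1$.

\begin{theorem}\label{thm:example}
There are a six-dimensional $M$ with $\dim G=2$ and $M^T$ finite, a fixed point $p$, and a nonempty $C^1$-open set of compatible metrics for which $\overline U_p$ has no Thom class.
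\end{theorem}

The maps $\theta_F$ depend on choices. In general they cannot be normalized by asking that their other local indices vanish (Remark~\ref{rem:both}), so they differ from the canonical classes $\tau_p$. Those classes also extend to arbitrary fixed point sets. Let $\II=(I_F):K_G^*(M)\to K_G^*(M^T)$ be the total index map. Guillemin and Kogan asked when it is an isomorphism.

\begin{theorem}\label{thm:index}
The map $\II$ is always an isomorphism of $R(G/T)$-modules. For $b\in K_G^*(F)$, the unique class $\tau_F(b)$ with local index $b$ at $F$ and $0$ elsewhere restricts to $b\Lambda_F$ on $F$, and it is supported on $W_F$ for every compatible metric. The maps $\tau_F$ induce an isomorphism of $R(G)$-modules
$$
R(G)\otimes_{R(G/T)}K^*_{G/T}(M^T)\to K_G^*(M).
$$
\end{theorem}

Theorem~\ref{thm:index} is much the easiest of the three. It rests on the K-theoretic perfection of moment maps, due to Harada and Landweber \cite{HL}, and it has relatives in the canonical cohomology classes of \cite{MT} and the weight windows of \cite{Ha}.

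For Theorem~\ref{thm:main} we present the broken trajectories leaving $F$ as the zeros of an equivariant section. We perturb the flow so that, in the directions normal to the isotropy strata, this section is holomorphic to infinite order. The idea of using such perturbations is due to Fukaya and Ono \cite{FO}, and was developed for finite stabilizers by Parker \cite{Pa}, Bai and Xu \cite{BX}, and Abouzaid and Bai \cite{AB}. For stabilizers of positive dimension there are too few equivariant polynomials. If a circle acts on $\CC^3$ with weights $2,3,5$, the only monomial of weight $2$ is $z_1$, and it vanishes at points with trivial stabilizer. We therefore do not try to achieve transversality. A Noetherian argument gives a K-class supported on points which can be reached from $F$ after arbitrarily small further perturbations. A Baire argument, as in Pugh's general density theorem \cite{Pu}, shows that generically these points already lie in $\overline U_F$.

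The sections are arranged as follows. Section~\ref{sec:index} recalls the local index and proves Theorem~\ref{thm:index}. Section~\ref{sec:linear} constructs a gradient flow which is complex linear normal to the isotropy strata, and Section~\ref{sec:ideals} describes the perturbations we allow. Section~\ref{sec:broken} studies the broken trajectories of the perturbed flows. Theorem~\ref{thm:main} is proved in Section~\ref{sec:thom}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{The total index map.}\label{sec:index}

Let $G\times T$ act on $N_F^-\oplus\CC$ by $(g,t)(v,y)=(gtv,t^{-1}y)$. The quotient of the unit sphere bundle by $T$ is a bundle $\mathbf P:S_\e\to F$ of weighted projective spaces, the symplectic cut of the stable manifold of $F$. The projection of the sphere bundle to $F$ is equivariant with respect to $(g,t)\mapsto gt$, so it induces a ring homomorphism $\kappa:K_G^*(F)\to K_G^*(S_\e)$ to orbifold K-theory. The local index of \cite{GK} is
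$$
I_F(a)=\mathbf P_!\,\kappa(a|_F).
$$
It is $R(G/T)$-linear, and it makes sense for a class $a$ on any invariant set containing $F$. We orient K-theory so that pushforward is the holomorphic Euler characteristic. The opposite convention is obtained by conjugating all bundles.

\begin{lemma}\label{lem:index}
We have $I_F(b\Lambda_F)=b$ for all $b\in K_G^*(F)$. In particular $\Lambda_F$ is not a zero divisor. If $N_F^-\neq0$, then $I_F(\chi)=0$ for every character $\chi$ of $G$ of $T$-weight one.
\end{lemma}

\begin{proof}
The tautological section $v$ of $\kappa(N_F^-)$ vanishes transversally along a section $i:F\to S_\e$ of $\mathbf P$, which lies in the smooth locus. Hence $\kappa(\Lambda_F)=i_!1$. Since $i^*\kappa(b)=b$, we get $I_F(b\Lambda_F)=\mathbf P_!i_!b=b$. On each fiber $\kappa(\chi)$ is $\mathcal O(-1)$, which has no cohomology on a weighted projective space of positive dimension.
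\end{proof}

\begin{lemma}\label{lem:triangular}
Let $\theta_F:K_G^*(F)\to K_G^*(M)$ be additive maps such that $\theta_F(b)|_F=b\Lambda_F$ and $\theta_F(b)$ is supported on $W_F$. If $\II$ is an isomorphism, so is the sum of the $\theta_F$.
\end{lemma}

\begin{proof}
Every component $F'\ne F$ in $W_F$ has $\phi(F')>\phi(F)$. By Lemma~\ref{lem:index}, $\II\circ\sum\theta_F$ is therefore triangular with identity maps on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $O$ be an open union of unstable manifolds. We show by induction on their number that $(I_F):K_G^*(O)\to\bigoplus_{F\subset O}K_G^*(F)$ is an isomorphism. Choose $F\subset O$ with $\phi(F)$ maximal. Then $U_F$ is closed in $O$, and the Thom isomorphism identifies $K_G^*(O,O-U_F)$ with $K_G^*(F)$. The resulting map $K_G^*(F)\to K_G^*(O)$, followed by restriction to $F$, is multiplication by $\Lambda_F$. By Lemma~\ref{lem:index} it has $I_F$ as a left inverse. So
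\begin{equation}\label{eq:ses}
0\to K_G^*(F)\to K_G^*(O)\to K_G^*(O-U_F)\to0
\end{equation}
is exact and is split by $I_F$, which completes the induction.

The case $O=M$ shows that $\II$ is an isomorphism. The case $O=M-W_F$ shows that $\tau_F(b)$ is supported on $W_F$. The sequence \eqref{eq:ses} is exact in the same way for the open set $O=(M-W_F)\cup U_F$, in which $U_F$ is closed, and it gives $\tau_F(b)|_F=b\Lambda_F$. Finally, $K_G^*(F)=R(G)\otimes_{R(G/T)}K^*_{G/T}(F)$, and Lemma~\ref{lem:triangular} applies to the $R(G)$-linear extensions of the maps $\tau_F|_{K^*_{G/T}(F)}$.
\end{proof}

\begin{remark}
The map $\II$ is defined for any symplectic action of $G$, and the proof used only that $T$ is Hamiltonian. This condition is also necessary. If the action of $T$ is not Hamiltonian, then $N_F^-\neq0$ for all $F$ by \cite{McD}, so $\II$ kills the characters of $T$-weight one.
\end{remark}

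\section{Gradient flows which are linear normal to the strata.}\label{sec:linear}

Let $\xi$ be the vector field generating $T$. Our sign convention is $d\phi=\omega(\cdot,\xi)$, so that $\grad_J\phi=-J\xi$. Smooth functions are complex valued unless stated otherwise, and characters are written additively.

\begin{lemma}\label{lem:metric}
Let $J$ define a compatible metric. Let $X$ be an invariant vector field which equals $\grad_J\phi$ on a neighborhood $O$ of $M^T$ and satisfies $X\phi>0$ off $M^T$. Then $X=\grad_{J'}\phi$ for a compatible metric with $J'=J$ wherever $X=\grad_J\phi$. For fixed $O$, $J'$ tends uniformly to $J$ as $X$ tends uniformly to $\grad_J\phi$.
\end{lemma}

\begin{proof}
Off $M^T$ we have $\omega(X,\xi)>0$. Put $J'X=\xi$ and $J'\xi=-X$. On the $\omega$-orthogonal complement of this plane, define $J'$ by polar decomposition of $\omega$ with respect to the metric of $J$.
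\end{proof}

Fix the compatible metric to be approximated. By the equivariant symplectic neighborhood theorem, a neighborhood of each $F$ is a disc bundle in $\pi:N_F\to F$ with the minimal coupling form of an invariant unitary connection. There
$$
\phi(v)=\phi(F)+\tfrac12\sum_d d\,|v_d|^2,
$$
where $v_d$ is the component of $T$-weight $d$. After a $C^0$-small change of $J$ near $M^T$, we may assume that $J$ is the standard complex structure on the fibers near $F$. Then $\grad\phi$ is the linear vertical field $\sum d\,v_d$ near $F$.

For each of the finitely many stabilizers $H$, choose a smooth equivariant map $M\to M$, equivariantly homotopic to the identity, which retracts a neighborhood of $M^H$ onto $M^H$. Do the same for $T$, using $\pi$ as the retraction. Let $\rho$ be the composition of these maps, with the map for $T$ applied first. Equivariant maps preserve fixed point sets, so $\rho$ maps a neighborhood of each point $x$ into $M^{G_x}$. Also $\rho=\rho\pi$ near $M^T$.

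Put $E=\rho^*TM$, with the pullback $\nabla$ of an invariant unitary connection, and fix an equivariant unitary isomorphism $\iota:TM\to E$. If a closed subgroup $H$ fixes $x$, then $H$ acts on all fibers of $E$ near $x$. This gives a parallel splitting
$$
E=\bigoplus_{\chi\in\widehat H}E_\chi
$$
on a whole neighborhood of $x$, compatible with passing to subgroups of $H$. Let $Q_H$ be the projection onto the summands with $\chi\neq0$.

\begin{lemma}\label{lem:nu}
There is an invariant section $\nu$ of $E$ such that
\begin{equation}\label{eq:nu}
\|Q_{G_x}(\nabla\nu-\iota)_x\|<1\quad\text{for all }x\in M,
\end{equation}
and such that $\nu(v)=\nu(\pi v)+\iota_{\pi v}(v)$ near $M^T$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:nu} is open in $x$, since nearby stabilizers lie in $G_x$. It is preserved by gluing with invariant partitions of unity, since $Q_{G_x}\nu(x)=0$ for every invariant section. It holds at a given $x$ for the invariant section which equals $v\mapsto\iota_x v$ in an equivariant trivialization over a slice, because $G_x$ acts trivially on the tangent space to the orbit. So some global section $\nu'$ satisfies \eqref{eq:nu}. The section $\nu'(\pi v)+\iota_{\pi v}(v)$ satisfies it along $M^T$, hence nearby. Glue these two sections.
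\end{proof}

If $H$ fixes $x$ and $\chi\in\widehat H$ is nonzero, let $\cZ_\chi=\cZ_\chi^H$ be the ideal of smooth functions near $x$ generated by the components of $\nu_\chi$. For $K\subset H$,
\begin{equation}\label{eq:restrict}
\cZ^K_\chi=\sum_{\alpha|_K=\chi}\cZ_\alpha^H .
\end{equation}

Take $H=G_x$. Over a slice at $x$, choose a frame of $E$ pulled back by $\rho$ from a frame of weight vectors on $M^H$, and extend it using a local section of $G\to G/H$. We call the components $z_1,z_2,\dots$ of $Q_H\nu$ \emph{normal coordinates} at $x$. They vanish at $x$ and transform by nonzero characters of $H$. By \eqref{eq:nu}, they form a coordinate system on the slice together with some real $H$-invariant functions.

Choose $a>0$ so small that the formulas above for $\phi$, $\grad\phi$, $\rho$ and $\nu$ hold near the closure of
$$
\cN=\{|v^+|<a,\ |v^-|<a\}.
$$
We also ask that $\omega$ tame, on this closure, the almost complex structure of $N_F$ defined by $J|_F$ and the connection. That structure then extends to an invariant almost complex structure on $M$.

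The normal coordinates at a point $f\in F$ extend along the fibers of $\cN$. Those of $T$-weight zero are pulled back from $F$, and the others are linear coordinates on the fibers. At every point of $\cN$ over $f$, each ideal $\cZ_\chi$ is generated by some of these coordinates.

\begin{lemma}\label{lem:X}
There are invariant vector fields $X$, arbitrarily $C^0$-close to $\grad\phi$ and equal to it on $\cN$, which preserve all the ideals $\cZ_\chi^H$.
\end{lemma}

\begin{proof}
The condition $X\cZ_\chi^H\subset\cZ_\chi^H$ is preserved by partitions of unity, and $\grad\phi$ satisfies it near $\overline\cN$. At any other point $x$, the vector $\grad\phi(x)$ is $G_x$-invariant and orthogonal to the orbit. Extend it to a constant field in the above coordinates on the orthogonal slice, and then by $G$-invariance. This field annihilates the normal coordinates, so by \eqref{eq:restrict} it satisfies the condition near the orbit of $x$.
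\end{proof}

Fix such an $X$ with $X\phi>0$ off $M^T$. Let $\lambda=e^ut\in\CC^*$ act on $M$ by the time $u$ flow of $X$ followed by $t\in T$. This smooth action commutes with $G$ and is linear along trajectories in $\cN$. Generators of $\cZ_\chi$ satisfy a linear differential equation along the flow. Hence the map $(\lambda,y)\mapsto\lambda\cdot y$ pulls $\cZ_\chi$ back to the ideal $\cZ_\chi$ in the variable $y$.

Let $\Omega=\{(y,x)\in M\times M:\operatorname{dist}(y,x)<2\e_0\}$, and pull $E$ back to $\Omega$ by the first projection. If $H$ fixes $(y,x)$, we write $\cZ_\chi$ also for the ideal near $(y,x)$ generated by the ideals $\cZ_\chi$ of both factors. The description by normal coordinates on a slice applies to $\Omega$ as well, with the section $(\nu(y),\nu(x))$ in place of $\nu$.

\begin{lemma}\label{lem:log}
For small $\e_0$ there is an invariant section $\ell$ of $E$ over $\Omega$ with the following properties. It vanishes exactly on the diagonal, and its derivative in $x$ is invertible there. Near any point with stabilizer $H$, the components of $\ell_\chi$ lie in $\cZ_\chi$ for all nonzero $\chi\in\widehat H$.
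\end{lemma}

\begin{proof}
Let $\Pi:E_x\to E_y$ be parallel transport along the short geodesic. Near a point of $\Omega$ fixed by $H$ it preserves the $H$-weights. For $y$ near an orbit with stabilizer $H'$, put
$$
\ell'(y,x)=Q_{H'}\big(\Pi\nu(x)-\nu(y)\big)+(1-Q_{H'})\,\iota(\exp_y^{-1}x).
$$
By \eqref{eq:nu}, its derivative in $x$ on the diagonal differs from $\iota$ by an operator of norm less than one. Glue these sections by an invariant partition of unity in $y$. The derivative stays invertible. Near a point with stabilizer $H$, all groups $H'$ which contribute contain $H$, so $\ell_\chi=\Pi\nu_\chi(x)-\nu_\chi(y)$ for $\chi\ne0$.
\end{proof}

\section{Monomial ideals and perturbations.}\label{sec:ideals}

For a finitely generated ideal $J$ of functions, let $|J|$ be the maximum of the absolute values of a finite set of generators. It is well defined up to locally bounded factors. Along a sequence, $f=o(g)$ means that $|f|\le\e g$ with $\e\to0$.

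Let $\eta\in\Omega$ have stabilizer $H$. For $\chi\in\widehat H$ and $m\geq1$, define ideals near $\eta$ by
\begin{equation}\label{eq:ideals}
I_\chi=\sum_{\alpha_1+\dots+\alpha_r=\chi}\cZ_{\alpha_1}\cdots\cZ_{\alpha_r},\qquad
R_\chi=\sum_{\chi\in\langle\alpha_1,\dots,\alpha_r\rangle}\cZ_{\alpha_1}\cdots\cZ_{\alpha_r},\qquad
J_{\chi,m}=\sum_{\alpha\in\widehat H}I_\alpha R_{\chi-\alpha}^m .
\end{equation}
Here the $\alpha_i$ are nonzero, the brackets denote the subgroup generated, and the empty product is the unit ideal. All these ideals are generated by monomials in the normal coordinates, hence by finitely many. The $J_{\chi,m}$ decrease with $m$. Since $R_0$ is the unit ideal and the other $R_\chi$ lie in the ideal $\mathfrak m$ of functions vanishing at $\eta$,
\begin{equation}\label{eq:sandwich}
I_\chi\subset J_{\chi,m+1}\subset I_\chi+\mathfrak m J_{\chi,m}.
\end{equation}

\begin{lemma}\label{lem:sheaf}
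The local modules $\bigoplus_\chi J_{\chi,m}E_\chi$ fit together to an invariant subsheaf $\cE_m$ of the sheaf of sections of $E$ over $\Omega$. The section $\ell$ lies in every $\cE_m$.
\end{lemma}

\begin{proof}
Let $\eta'$ be near $\eta$, and let $D$ be the set of $\alpha$ for which $\cZ^H_\alpha$ is the unit ideal at $\eta'$. The stabilizer of $\eta'$ is $K=\bigcap_{\alpha\in D}\ker\alpha$, so $D$ generates the kernel of $\widehat H\to\widehat K$. At $\eta'$ we may insert factors indexed by $D$ into any product. So the condition in the sum defining $R_\chi^H$ may be replaced by its restriction to $K$. Factors with $\alpha_i|_K=0$ may then be dropped, and \eqref{eq:restrict} gives $R_\chi^H=R^K_{\chi|_K}$ at $\eta'$. As this depends only on $\chi|_K$, such factors may also be dropped from the products in $I_\alpha$ in the formula for $J_{\chi,m}$. Thus $J^H_{\chi,m}=J^K_{\chi|_K,m}$ at $\eta'$. The last assertion follows from Lemma~\ref{lem:log}, since $\cZ_\chi\subset I_\chi$ and $I_0$ is the unit ideal.
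\end{proof}

We will use two theorems of Malgrange \cite[Chapter~VI]{Ma}.
\begin{enumerate}
\item[(M1)] For $O\subset\RR^n$ open, a submodule of $C^\infty(O)^r$ generated by finitely many real analytic maps is closed.
\item[(M2)] The ring of smooth germs at a point of $\RR^n$ is flat over the ring of real analytic germs.
\end{enumerate}
For a compact invariant set $A\subset\Omega$, let $B(A)$ be the space of invariant smooth sections of $E$ which are supported in $A$ and lie in $\cE_m$ for every $m$. By (M1) it is a Fr\'echet space in the $C^\infty$ topology.

\begin{lemma}\label{lem:bump}
Let $\eta$ be an interior point of $A$, and let $\mu\geq0$. There are constants $m$ and $C$ with the following property. If $\eta'$ is close enough to $\eta$, and $e\in E_{\eta'}$ satisfies $|e_\chi|\le\e|J_{\chi,m}|(\eta')$ for all $\chi\in\widehat{G_\eta}$, then some $\sigma\in B(A)$ has $\sigma(\eta')=e$ and $\|\sigma\|_{C^\mu}\le C\e$.
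\end{lemma}

\begin{proof}
By equivariance we may work on a small slice at $\eta$, on which all $|z_i|\le1$. We may also assume that $e$ is a nonzero multiple of one frame vector $e_0$, of weight $\chi$.

For a set $S$ of indices put $z_S=\prod_{i\in S}z_i$. Consider the monomials $z^b$ for which some Laurent monomial $z^u$ in the variables indexed by $S$ gives $z^bz^u$ the weight $\chi$. Only finitely many of them are minimal under divisibility. Fix one $u$ for each of the resulting pairs $(b,S)$. By \eqref{eq:ideals}, for every $m$ the function $|J_{\chi,m}|$ is comparable to the maximum of $|z^b||z_S|^m$ over these pairs.

Take a pair attaining the maximum at $\eta'$, and put $t=|z_S(\eta')|>0$. Let
$$
\sigma=c\,z^bz^u\,\psi(|z_S|^2/t^2)\,\zeta\,e_0 .
$$
Here $\psi$ is a fixed function supported in $(1/2,2)$ with $\psi(1)=1$, and $\zeta$ is a fixed invariant cutoff function equal to $1$ near $\eta$. The constant $c$ is determined by $\sigma(\eta')=e$. This section is $G_\eta$-invariant, so it extends to a $G$-invariant section. For every $m'$ it is $z^bz_S^{m'}$ times a smooth section of $E_\chi$, so it lies in $B(A)$.

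There are exponents $m_1,m_2$, independent of $m$ and $\eta'$, such that $\|\sigma\|_{C^\mu}\le C'|c|t^{-m_1}$ and $|z^u(\eta')|\geq t^{m_2}$. The second inequality gives $|c|\le C''\e t^{m-m_2}$. Any $m\geq m_1+m_2$ will do.
\end{proof}

The exponent in Lemma~\ref{lem:bump} grows with $\mu$, whereas a K-class has to be constructed from a single exponent. The next lemma reconciles the two.

\begin{lemma}\label{lem:noether}
Let $\lambda\in\CC[z_1,\dots,z_n]$. For $l$ in a finite set, let $J_{l,1}\supset J_{l,2}\supset\dots\supset I_l$ be ideals of this ring, and let $L_l$ be the linear span of a finite set of generators of $I_l$. There is an $m_0$ with the following property. Let $P_l\in L_l$, and suppose that for $m=m_0$ there is a sequence tending to $0$ along which
\begin{equation}\label{eq:weak}
\lambda\neq0\quad\text{and}\quad P_l=o\big(|J_{l,m}|+|\lambda|^m\big)\ \text{ for all }l.
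\end{equation}
Then for every $m$ there is a sequence tending to $0$ along which $\lambda\ne0$ and $P_l=o(|J_{l,m}|)$ for all $l$.
\end{lemma}

\begin{proof}
Let $Y_m\subset\bigoplus L_l$ be the set of $P$ for which a sequence satisfying \eqref{eq:weak} exists. Let $\Phi(z)$ be a polynomial matrix whose columns generate $\bigoplus_l(J_{l,m}+(\lambda^m))$ and include a basis of $\bigoplus L_l$. Then $P=\Phi w_P$ for a constant vector $w_P$ depending linearly on $P$. We have $P\in Y_m$ exactly when $(0,w_P)$ lies in the closure of
$$
\{(z,w):\ \lambda(z)\neq0,\ \Phi(z)w=0\}.
$$
This set is constructible, so its closure is algebraic. Thus the $Y_m$ form a decreasing sequence of algebraic sets, which is constant from some $m_0$ on.

Let $P\in Y_{m_0}$, and suppose that the conclusion fails for some $m$. Then there is an $\e>0$ such that, on the ball $|z|\le\e$, the continuous semialgebraic function
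$$
\Delta=\sum_l\max\big(0,\,|P_l|-\e|J_{l,m}|\big)
$$
vanishes only where $\lambda$ does. By the \L ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}, $|\lambda|^{m'}\le C\Delta$ on this ball for some $m'\geq\max(m,m_0)$. But $P\in Y_{m'}$, and along the corresponding sequence $\lambda\neq0$ and $\Delta=o(|\lambda|^{m'})$. This is a contradiction.
\end{proof}

\section{Broken trajectories.}\label{sec:broken}

Let $c_0<\dots<c_k$ be the critical values of $\phi$, and put $c_{k+1}=\infty$. Fix $\delta>0$ such that $4\delta$ is less than $a^2$ and less than all $c_i-c_{i-1}$. Shrink $\Omega$ so that $|\phi(x)-\phi(y)|<\delta/4$ on it. For $1\le i\le k$ let
$$
A_i=\{(y,x):\operatorname{dist}(y,x)\le\e_0,\ |\phi(y)-c_i+\delta|\le\delta/4\}.
$$
Our parameter $\sigma=(\sigma_1,\dots,\sigma_k)$ will range over a small open neighborhood $\mathcal B$ of $0$ in $\prod B(A_i)$. The zero set of $\ell-\sigma_i$ is then the graph $x=h_i(y)$ of an equivariant diffeomorphism $h_i$ close to the identity. It is the identity where $|\phi-c_i+\delta|\geq\delta/4$. A point of this graph with $\phi(x)=c_i-\delta$ is interior to $A_i$.

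Choose a smooth function $g_i(u)\le u$ which equals $u$ for $u\le c_i-2\delta$, has positive derivative for $u<c_i-\delta/2$, and equals $c_i-\delta$ for $u\geq c_i-\delta/2$. Let $M_i$ be the set $\{\phi<c_{i+1}\}$ with the $X$-unstable manifolds of the components at level $c_i$ removed. There is a unique smooth function $\vartheta_i:M_i\to(0,1]$, equal to $1$ where $\phi\le c_i-2\delta$, such that
$$
r_i(y)=\vartheta_i(y)\cdot y\quad\text{satisfies}\quad\phi(r_i(y))=g_i(\phi(y)).
$$
The map $r_i$ restricts to a diffeomorphism from $\{\phi<c_i-\delta/2\}$ onto $\{\phi<c_i-\delta\}$.

Let $F$ be a component at level $c_j$. Let $U^j$ be the part of its $X$-unstable manifold in $\{\phi<c_{j+1}\}$, which is a closed submanifold of that set. Define invariant sets
$$
U^j(\sigma)=U^j,\qquad U^i(\sigma)=r_i^{-1}\big(h_i(U^{i-1}(\sigma))\big)\quad(j<i\le k).
$$

\begin{lemma}\label{lem:flow}
There are invariant vector fields $X_\sigma$, depending continuously on $\sigma$, such that $X_0=X$, $X_\sigma=X$ on a fixed neighborhood of $M^T$, and $X_\sigma\phi>0$ off $M^T$, and with the following property. For every $F$, its unstable manifold $U_F(\sigma)$ for $X_\sigma$ agrees with $U^i(\sigma)$ on $\{\phi<c_{i+1}-2\delta\}$. In particular $U_F(\sigma)=U^k(\sigma)$.
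\end{lemma}

\begin{proof}
Identify $\{c_i-3\delta<\phi<c_i\}$ with the product of a level set and an interval, with coordinates $(w,u)$, so that $u=\phi$ and $X=(X\phi)\partial_u$. Then $r_i(w,u)=(w,g_i(u))$. The map $h_i$ takes the trajectories of $X$ to curves $u\mapsto(\psi_u(w),u)$, where the $\psi_u$ are equivariant diffeomorphisms, equal to the identity for $u\le c_i-2\delta$. On this region let $X_\sigma$ be $X\phi$ times the tangent field of the curves $u\mapsto(\psi_{g_i(u)}(w),u)$. It equals $X$ unless $c_i-2\delta\le u\le c_i-\delta/2$. Do this for every $i$, and put $X_\sigma=X$ elsewhere. The new curves are the preimages under $r_i$ of the images under $h_i$ of the old ones, so the assertion follows by induction on $i$.
\end{proof}

To let trajectories break at level $c_i$, we use a smooth version of the interpolation space of \cite{DG}. Let $C_i$ be the closure of
$$
\{(x,y,\lambda):\ y\in M_i,\ |\lambda|=\vartheta_i(y),\ x=\lambda\cdot y\}
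$$
in $M\times\{\phi<c_{i+1}\}\times\CC$. We denote the three projections of $C_i$ by $x_i,y_i,\lambda_i$. The map $y_i$ is proper, and $\phi(x_i)=g_i(\phi(y_i))\le c_i-\delta$. The group $G\times T$ acts on $C_i$ by $(g,t)(x,y,\lambda)=(gtx,gy,t\lambda)$.

\begin{lemma}\label{lem:C}
The space $C_i$ is a manifold on which $1\times T$ acts locally freely, and $TC_i\oplus\RR$ has an invariant complex structure. Near each point there is a submersion $z$ to some $\CC^n$, vanishing at that point, such that the ideal $(\lambda_i)$ and the pullbacks of all the ideals $\cZ_\chi$ by $x_i$ and $y_i$ are generated by monomials in $z$. The degrees of these monomials are bounded independently of the point.
\end{lemma}

\begin{proof}
Over $M_i$ the map $y_i$ is a circle bundle and $\lambda_i\ne0$. We take for $z$ the normal coordinates at $y$. The $\CC^*$-invariance of the ideals takes care of $x_i$.

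Let $y_0$ lie on the unstable manifold of a component $F'$ at level $c_i$. Choose a large real $R$, so that $R^{-1}\cdot y_0$ is close to $F'$. For $y\in M_i$ near $y_0$, the backward trajectory of $R^{-1}\cdot y$ stays in $\cN$ until it reaches level $c_i-\delta$, because $4\delta<a^2$. Moreover $\vartheta_i(y)\to0$ as $y\to y_0$. Hence, over a neighborhood of $y_0$, the space $C_i$ is parametrized by
\begin{equation}\label{eq:chart}
x=(f,\ v^-,\ \lambda\cdot v^+),\qquad y=R\cdot\big(f,\ (R\lambda)^{-1}\cdot v^-,\ R^{-1}\cdot v^+\big).
\end{equation}
Here $(f,v^-,v^+,\lambda)\in N_{F'}\times\CC$ runs over an open part of the hypersurface $\phi(x)=c_i-\delta$, with $\lambda$ small. Only positive powers of $\lambda$ occur, so \eqref{eq:chart} is smooth across $\lambda=0$. It is an embedding, since $x$ determines $(f,v^-)$ and $y$ determines $v^+$. On the hypersurface $v^-\neq0$, so $T$ acts locally freely and the hypersurface is transverse to the scaling of $v^-$.

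At a point with $\lambda=0$, let $z$ consist of $\lambda$ and of those normal coordinates at $f$, extended linearly to $N_{F'}$, which vanish at $(f,v^-,v^+)$. Scaling $v^-$ preserves their common zero set, so $z$ is a submersion on the hypersurface. By \eqref{eq:chart}, each normal coordinate at $f$, evaluated at $x$ or at $R^{-1}\cdot y$, is a unit times a monomial in $z$ of bounded degree. This proves the assertion about ideals.

Where $\lambda\ne0$, the map $(x,\lambda)$ embeds $C_i$ as a hypersurface in $M\times\CC^*$, cooriented by the sign of $|\lambda|-\vartheta_i(\lambda^{-1}\cdot x)$. Near $\lambda=0$ this is the sign of $\phi(x)-c_i+\delta$. Give $M$ an invariant almost complex structure which agrees on $\cN$ with that of the normal bundles. The transition map $(f,v^-,v^+,\lambda)\mapsto(x,\lambda)$ is then pseudoholomorphic. So the two complex structures on $TC_i\oplus\RR$ agree.
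\end{proof}

The manifold $U^j$ also has an invariant almost complex structure, since it is equivariantly diffeomorphic to an open subset of $N_F^+$. Flowing back into $\cN$, we see that on $U^j$ the ideals $\cZ_\chi$ are locally generated by components of one submersion to some $\CC^n$.

Let $V$ be the open subset of $U^j\times C_{j+1}\times\dots\times C_k$ on which $\eta_i=(y_{i-1},x_i)$ lies in $\Omega$ for all $i>j$, where $y_j$ denotes the point of $U^j$. On $V$ put
$$
\bE=\bigoplus_{i>j}\eta_i^*E,\qquad s=\big(\eta_i^*(\ell-\sigma_i)\big)_{i>j},\qquad\lambda=\prod_{i>j}\lambda_i .
$$
The zero set of $s$ is given by the equations $x_i=h_i(y_{i-1})$. It is compact, because the $y_i$ are proper and these equations force $\phi(y_{i-1})\le c_i-\delta/2$.

Let $\bT=T^{k-j}$, with factors indexed by $j<i\le k$. The $i$th factor acts on $C_i$ as $1\times T$, on the preceding factors of the product as $T\subset G$, and trivially on the following ones. Together with the diagonal action of $G$, this gives an action of $\Gamma=G\times\bT$ on $V$. The map $\eta_i$ is equivariant with respect to $(g,t)\mapsto gt_i\cdots t_k$. So $\bE$ is a $\Gamma$-bundle and $s$ is invariant. The function $\lambda$ transforms by a character, and $y_k:V\to M$ is $\bT$-invariant. Considering the last nonzero component of an element of its Lie algebra shows that $\bT$ acts locally freely.

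Let $\gamma\in V$, and take the product $z$ of the submersions above. Choose a frame of $\bE$ made of weight vectors for the stabilizers of the points $\eta_i(\gamma)$, and let $s_l$ be the components of $s$. If the $l$th frame vector lies in $\eta_i^*E_\chi$, the pullbacks of $I_\chi$ and $J_{\chi,m}$ by $\eta_i$ are generated by monomial ideals $I_l\subset J_{l,m}$ of $\CC[z]$, given by \eqref{eq:ideals}. The function $\lambda$ is a unit times a monomial.

There are finitely many stabilizers and isotropy representations, and the degrees in Lemma~\ref{lem:C} are bounded. So only finitely many systems $(\lambda,I_l,J_{l,m})$ occur as $\gamma$ varies. Fix an $m_0$ for which Lemma~\ref{lem:noether} holds for all of them. Let $Y\subset s^{-1}(0)$ be the set of points $\gamma$ which are limits of sequences along which
\begin{equation}\label{eq:Y}
\lambda\neq0\quad\text{and}\quad s_l=o\big(|J_{l,m_0}|+|\lambda|^{m_0}\big)\ \text{ for all }l.
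\end{equation}

\begin{lemma}\label{lem:closing}
For $\sigma$ in a residual subset of $\mathcal B$, and for every $F$, we have $y_k(Y)\subset\overline{U_F(\sigma)}$.
\end{lemma}

\begin{proof}
For an open set $O\subset M$, the set of $\sigma$ for which $U_F(\sigma)$ meets $O$ is open, so its boundary is nowhere dense. Remove these boundaries for all $F$ and all $O$ in a countable basis. For the remaining $\sigma$, every limit of points of $U_F(\sigma')$ with $\sigma'\to\sigma$ lies in $\overline{U_F(\sigma)}$. It therefore suffices, given $\gamma\in Y$ and $\mu\ge1$, to find $\sigma'$ arbitrarily $C^\mu$-close to $\sigma$ such that $U_F(\sigma')$ passes arbitrarily close to $y_k(\gamma)$.

Take $m\geq m_0$ so large that Lemma~\ref{lem:bump} applies, with this $\mu$, at each $\eta_i(\gamma)$ for which $\phi(x_i(\gamma))=c_i-\delta$. The function $s_l$ lies in the ideal generated by $J_{l,m+1}$. Use \eqref{eq:sandwich} and freeze the coefficients at $\gamma$. This gives
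$$
s_l=P_l(z)+o(|J_{l,m}|)\quad\text{on approaching }\gamma,
$$
where $P_l$ is a constant linear combination of the generators of $I_l$. By \eqref{eq:Y}, $P$ satisfies the hypothesis of Lemma~\ref{lem:noether}. Since $z$ is a submersion, that lemma gives a sequence of points $\gamma'\to\gamma$ along which $\lambda\neq0$ and $s_l=o(|J_{l,m}|)$ for all $l$.

Let $i_0$ be the first index greater than $j$ with $\phi(x_{i_0}(\gamma))<c_{i_0}-\delta$, or $k+1$ if there is none. For $j<i<i_0$, Lemma~\ref{lem:bump} lets us change $\sigma_i$ to $\sigma_i'$ so that $\ell-\sigma_i'$ vanishes at $\eta_i(\gamma')$. Leave the other $\sigma_i$ unchanged. Then $\sigma'\to\sigma$ in $C^\mu$ along the sequence. Since $\lambda(\gamma')\neq0$, the point $x_i(\gamma')$ lies on the $T$-orbit of $r_i(y_i(\gamma'))$. By induction, $y_i(\gamma')\in U^i(\sigma')$ for $j\le i<i_0$. If $i_0=k+1$ we are done.

Otherwise $\phi(y_{i_0}(\gamma))<c_{i_0}-\delta/2$. On this sublevel set $r_{i_0}$ is a diffeomorphism, and all later $h_i$ and $r_i$ are the identity. Since $s(\gamma)=0$, the point $y_k(\gamma)$ lies on the $T$-orbit of $r_{i_0}^{-1}h_{i_0}(y_{i_0-1}(\gamma))$. The latter is the limit of the points $r_{i_0}^{-1}h_{i_0}(y_{i_0-1}(\gamma'))$. By Lemma~\ref{lem:flow} these lie in the $T$-invariant sets $U_F(\sigma')$.
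\end{proof}

\section{Construction of the Thom classes.}\label{sec:thom}

It remains to produce a K-class supported on $Y$ and to push it forward to $M$. For the first step we resolve a sheaf by vector bundles, in the manner of Atiyah and Hirzebruch \cite{AH}. We freely replace $V$ by relatively compact invariant neighborhoods of $s^{-1}(0)$.

\begin{lemma}\label{lem:extension}
The set $Y$ is compact and invariant. There is a bounded complex $\mathbf K$ of $\Gamma$-vector bundles on $V$ which is exact off $Y$, and which over $\{\lambda\neq0\}$ is equivariantly quasi-isomorphic to the Koszul complex of $s$.
\end{lemma}

\begin{proof}
Call a subsheaf of the sheaf of smooth sections of a vector bundle \emph{analytic} if, near each point and in suitable smooth coordinates and frames, it is generated by finitely many real analytic sections. We need two facts about an invariant analytic subsheaf $\cF$.

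(a) Over a relatively compact invariant open set, $\cF$ is the image of an equivariant bundle map $\Phi$ from a trivial bundle whose fiber is a representation $W$. Indeed, by (M1) the global sections of $\cF$ form a closed subspace of all sections, so the $\Gamma$-finite ones are dense in it. The sections of $\mathfrak m_\gamma\cF$ also form a closed subspace, where $\mathfrak m_\gamma$ is the ideal of a point $\gamma$. So the $\Gamma$-finite sections span the finite-dimensional space $\cF_\gamma/\mathfrak m_\gamma\cF_\gamma$. By Nakayama's lemma, finitely many of them generate $\cF$ near $\gamma$. Now use compactness.

(b) The kernel of any such $\Phi$ on sections is analytic. Indeed, let the columns of $\Phi_0$ be analytic generators near $\gamma$ which are minimal at $\gamma$. Then $\Phi=\Phi_0D_0$ for a smooth matrix $D_0$, and $D_0$ is surjective at $\gamma$ by minimality. Hence
\begin{equation}\label{eq:normal}
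\Phi=(\Phi_0,0)\,D
\end{equation}
near $\gamma$, with $D$ smooth and invertible. By Oka's coherence theorem and (M2), the kernel of $\Phi_0$ is locally generated by finitely many analytic relations.

Now let $\cF$ be the subsheaf of sections of $\bE$ generated by the pullbacks $\eta_i^*\cE_{m_0}$ and by $\lambda^{m_0}\bE$. It is invariant, and locally it is generated by $\bigoplus_l(J_{l,m_0}+(\lambda^{m_0}))$. Choose $\Phi:V\times W\to\bE$ as in (a). Since $s$ is a section of $\cF$, a partition of unity and averaging give a smooth equivariant map $c:V\to W$ with $s=\Phi c$. Let
$$
Z=\text{the closure of }\{(\gamma,w):\ \lambda(\gamma)\neq0,\ \Phi(\gamma)w=0\}\subset V\times W .
$$
For $(\gamma',w)$ in the set in braces, $s(\gamma')=\Phi(\gamma')(c(\gamma')-w)$. So \eqref{eq:Y} says exactly that $(\gamma,c(\gamma))\in Z$. In particular $Y$ is closed and invariant, hence compact.

Let $\cJ_0$ be the ideal sheaf on $V\times W$ generated by the components of $\Phi(\gamma)w$, and let $\cJ=\bigcup_r(\cJ_0:\lambda^r)$. In \eqref{eq:normal} we may take $\Phi_0$ polynomial in $z$. After the change of variables $w\mapsto D(\gamma)w$, the ideal $\cJ_0$ is then locally generated by polynomials in $(z,w)$. The rings of real analytic germs are flat over $\CC[z,w]$, and by (M2) so are the rings of smooth germs. Flat extension commutes with the ideal quotient by $\lambda^r$. So $\cJ$ is locally generated by the saturation of a polynomial ideal. Thus $\cJ$ is an invariant analytic ideal with zero set $Z$.

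Work on a relatively compact invariant neighborhood of the graph of $c$. Applying (a) and (b) repeatedly, we resolve $C^\infty/\cJ$ by $\Gamma$-vector bundles. By Hilbert's syzygy theorem and flatness, the stalks of $C^\infty/\cJ$ have free resolutions of bounded length. By Schanuel's lemma, after boundedly many steps the kernel has free stalks. It is locally finitely presented by (b), so it is the sheaf of sections of a $\Gamma$-vector bundle. We obtain a finite resolution by $\Gamma$-vector bundles, which is exact on fibers off $Z$.

Where $\lambda\ne0$, the map $\Phi$ is onto, the section $\Phi(\gamma)w$ is transverse to zero, and $\cJ=\cJ_0$. There the Koszul complex of this section is a second resolution of $C^\infty/\cJ$. Lift the identity of $C^\infty/\cJ$ to a chain map between the two resolutions, and average it over $\Gamma$. Its cone is a bounded exact complex of locally free sheaves, so it is exact on fibers. The pullback of our resolution by $\gamma\mapsto(\gamma,c(\gamma))$ is therefore the required complex $\mathbf K$.
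\end{proof}

We next describe the pushforward along the orbifold map $V/\bT\to M$ in terms of ordinary Gysin maps. The stabilizers of $\bT$ are finite. So for a suitable $d>0$, and for every $\gamma$ and $i$, the character $t_i^d$ of $\bT$ extends to a character of $\Gamma$ which is trivial on the stabilizer of $\gamma$. Some function transforming by this character is nonzero at $\gamma$. Taking finitely many such functions, we get equivariant maps from $V$ to the unit spheres of representations $W_i$ of $\Gamma$ on which $\bT$ acts by $t_i^d$. Together with $y_k$ they define
$$
\Psi:V\to M\times\prod_iS(W_i).
$$
Both manifolds are equivariantly stably complex, by Lemma~\ref{lem:C}, and their dimensions have the same parity. The $d$-torsion subgroup $\bT_d$ of $\bT$ acts trivially on the target. The group $\bT/\bT_d$ acts freely on it, with quotient $M\times\prod\PP(W_i)$. For an invariant open set $O\subset M$, let $y_!$ be the composition
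$$
K^*_{\Gamma,c}(y_k^{-1}O)\xrightarrow{\ \Psi_!\ }K^*_{\Gamma,c}\Big(O\times\prod S(W_i)\Big)\to K^*_{G,c}\Big(O\times\prod\PP(W_i)\Big)\to K^*_{G,c}(O).
$$
The second arrow takes $\bT_d$-invariants and descends to the quotient, and the third is the Gysin map of the projection. These maps are $R(G)$-linear and commute with enlarging $O$. They are also defined for classes whose support is proper over $O$, and then they commute with restriction to smaller $O$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Baire's theorem we can choose $\sigma$ as in Lemma~\ref{lem:closing} arbitrarily close to $0$. Apply Lemma~\ref{lem:metric} first to $X$ and then to $X_\sigma$. It shows that $X_\sigma$ is the gradient of $\phi$ for a compatible metric, which can be made as $C^0$-close as we like to the given one. We use this metric from now on.

For $b\in K_G^*(F)$, let $\tilde b\in K_\Gamma^*(V)$ be its pullback by $V\to U^j\to F$, and put
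$$
\theta'_F(b)=y_!(\tilde b\cdot[\mathbf K])\in K_G^*(M).
$$
For every invariant open neighborhood $O$ of $\overline U_F$, Lemma~\ref{lem:closing} gives $Y\subset y_k^{-1}O$. So $\theta'_F(b)$ comes from a compatible family of classes in the groups $K^*_{G,c}(O)$. Exhaust $M-\overline U_F$ by compact invariant manifolds with boundary. Milnor's $\lim^1$ sequence shows that the family comes from $K_G^*(M,M-\overline U_F)$. Thus $\theta'_F(b)$ is supported on $\overline U_F$.

We compute $\theta'_F(b)$ over the neighborhood $O=\{\phi<c_{j+1}-2\delta\}$ of $F$. At a zero of $s$ over $O$ we have $|\lambda_i|=1$ and $y_{i-1}=x_i=\lambda_i\cdot y_i$ for all $i$. The maps $x_i:C_i\to M$ are submersions at these points, so $s$ is transverse to zero there. Its zero set $Y^\circ$ over $O$ is a trivial principal $\bT$-bundle over $U_F\cap O$, with the $G$-equivariant section given by all $\lambda_i=1$. By Lemma~\ref{lem:extension}, over $O$ the class $\tilde b\cdot[\mathbf K]$ is the Gysin image of $\tilde b|_{Y^\circ}$.

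The restriction of $\Psi$ to $Y^\circ$ factors through the covering $Y^\circ\to Y^\circ/\bT_d$. Direct image under this covering, followed by taking $\bT_d$-invariants, is descent. Hence $\theta_F'(b)|_O$ is the Gysin image of the pullback of $b$ under the embedding $U_F\cap O\to O$, for some equivariant K-orientation independent of $b$. Two Thom classes of a vector bundle differ by a unit. So $\theta'_F(b)|_F=ub\Lambda_F$ for a unit $u\in K_G^0(F)$ independent of $b$.

Put $\theta_F(b)=\theta_F'(u^{-1}b)$. This map is $R(G)$-linear and satisfies (ii), and it satisfies (i) by Lemma~\ref{lem:index}. The sum of the $\theta_F$ is an isomorphism by Theorem~\ref{thm:index} and Lemma~\ref{lem:triangular}.
\end{proof}

\begin{remark}
Any lift of $\theta_F(b)$ to $K_G^*(M,M-\overline U_F)$ restricts, along the whole of $U_F$, to $b$ times the Thom class of the normal bundle. Indeed, under the Thom isomorphism this restriction corresponds to some $b'\in K_G^*(U_F)=K_G^*(F)$ with $b'\Lambda_F=b\Lambda_F$, and $\Lambda_F$ is not a zero divisor.
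\end{remark}

\section{Example: a sphere times a Hirzebruch surface.}\label{sec:example}

Let $\Sigma$ be the toric surface whose moment polygon has vertices $(0,0)$, $(1,0)$, $(3,1)$, $(0,1)$. Let $M=\Sigma\times\CC\PP^1$ correspond to the product of this polygon with $[0,1]$. Let $T$ and $H$ be the circles generated by $(1,-1,1)$ and $(0,-1,1)$, and put $G=T\times H$. Then $M^T$ is finite. Let $p$ and $q$ be the fixed points over $(0,0,0)$ and $(1,0,0)$. The weights of $G$ are
$$
(1,0),\ (1,1),\ (-1,-1)\ \text{ at }p,\qquad(-1,0),\ (1,1),\ (1,-1)\ \text{ at }q.
$$
The sphere $C$ over the edge from $p$ to $q$ is a component of $M^H$. So every invariant gradient flow preserves it, and $C-\{q\}\subset U_p$. Let $(w,v_1,v_2)$ be equivariant Darboux coordinates at $q$ with the weights listed, and put $v=(v_1,v_2)$. In these coordinates $C=\{v=0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
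Start with a compatible metric which is invariant under the three-torus and standard in the Darboux chart. Near $C-\{q\}$ in this chart, $U_p$ is $\{v_2=0\}$. In a level set slightly below $q$, a neighborhood of the circle cut out by $C$ has the form $G\times_HD$, where $D\subset\CC^2$ is a ball. The group $H$ acts by scalars in the coordinates $(v_1,\bar v_2)$, so it commutes with the unitary group of these coordinates. Cutting off a path of unitary maps radially, we get a $G$-equivariant isotopy of the level set which near the circle turns $\{v_2=0\}$ into $\{v_1=\bar v_2\}$ in $D$. Insert this isotopy into the flow in a thin collar, and apply Lemma~\ref{lem:metric}.

The result is a compatible $J_0$ with two properties. On a smaller region $P=\{|w|\le a,\ |v|\le a\}$, the gradient is $(-w,v)$. Along the circle $\{|w|=a,\ v=0\}$, all tangent vectors of $U_p$ satisfy $|v_1|=|v_2|$.

Let $J$ define a compatible metric with $\|J-J_0\|_{C^1}<\e$. The weights at $q$ are pairwise independent, so $J=J_0$ at $q$. Put $r=|w|+|v|$. On $P$, the difference $-(J-J_0)\xi$ of the two gradients has derivative $O(\e r)$, and its $v$-component vanishes on $\{v=0\}$. So trajectories in $P$ satisfy
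$$
\dot w=-w+O(\e r^2),\qquad\dot v=v+O(\e r|v|).
$$
For small $\e$, the function $|v|$ increases when $v\ne0$, and $|v|-|w|$ increases at rate at least $r/2$. Hence the integral of $r$ along any trajectory segment in $P$ is at most $4a$. The direction $v/|v|$ therefore changes by $O(\e)$ along such a segment.

Compact parts of $U_p$ depend continuously, in the $C^1$ topology, on the vector field. Take a point of $U_p$ close to $q$ with $v\neq0$. Its backward trajectory leaves $P$ through $|w|=a$, at a point where $|v|$ is still smaller. Since $U_p$ is an embedded submanifold containing $C-\{q\}$, the ratio $|v_1|/|v_2|$ is close to $1$ at that point. It follows that, if $\e$ is small enough, then on some neighborhood of $q$
$$
\overline U_p\subset\{\tfrac12|v_2|\le|v_1|\le2|v_2|\}.
$$

Suppose that $\theta$ is a Thom class of $\overline U_p$. It vanishes on the orbits of $(0,v_1,0)$ and $(0,0,v_2)$ for small nonzero $v_1$ and $v_2$. So the virtual character $\theta|_q$ vanishes on the stabilizers of these points. They are two circles in $G$ with independent tangent directions, so the differential of $\theta|_q$ at the identity is zero. On the other hand $H$ fixes the connected set $C$, so $\theta|_q$ and $\theta|_p=\Lambda_p$ agree on $H$. The restriction of $\Lambda_p$ to $H$ is the function $1-h$, whose differential at the identity is not zero. This is a contradiction.
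\end{proof}

\begin{remark}\label{rem:both}
The surface $\Sigma$, with its two-torus and the circle generated by $(1,-1)$, shows that the conditions of Theorems~\ref{thm:main} and~\ref{thm:index} cannot be imposed together. Here $\overline U_p=C$ for every invariant metric. Let $\theta$ be a Thom class of $C$. Then $\theta|_q$ is divisible by $1-\beta$, where $\beta$ is the normal character of $C$ at $q$, which has $T$-weight one. It is nonzero, since it agrees with $\Lambda_p$ on the circle fixing $C$. So $\theta|_q$ involves at least two $T$-weights. Now $\Lambda_q=1-\chi$ with $\chi$ of $T$-weight one, so we can write $\theta|_q=b\Lambda_q+b'$ with $b'$ purely of $T$-weight one. Then $b\neq0$, and $I_q(\theta)=b$ by Lemma~\ref{lem:index}. Thus the class $\tau_p$ of \cite{GK} is not supported on $\overline U_p$ for any invariant metric.
\end{remark}

\end{document}
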